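# A short proof of transitivity, and of mixing, for interval extensions of Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xia proved that every positive iterate of an analytic, weakly boundary interconnected, partially hyperbolic skew product on a thickened nilmanifold is topologically transitive. We give a short proof that treats hyperbolic and parabolic boundary orbits together. It shows that the map is topologically mixing, which Li and Xia left open.

## 1. Introduction

Let $N$ be a compact connected nilmanifold, $M=N\times[0,1]$, and $M_i=N\times\{i\}$ for $i=0,1$. Throughout,
$$F(x,t)=(f(x),\phi_x(t))$$
is a diffeomorphism of $M$ such that $f$ is Anosov, each $\phi_x$ fixes $0$ and $1$, and
$$\|Df|_{E^s(x)}\|<\phi_x'(t)<\|(Df|_{E^u(x)})^{-1}\|^{-1}\qquad\text{for all }(x,t)\in M.\tag{1}$$

If $p$ has period $n$ under $f$, write $F^n(p,t)=(p,\Phi_p(t))$. The point $(p,0)$ is a *sink* if $\Phi_p(t)<t$ for all small $t>0$. It is a *source* if $\Phi_p(t)>t$ for all small $t>0$. No condition is imposed on $\Phi_p'(0)$. Sinks and sources in $M_1$ are defined symmetrically.

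Li and Xia [LX] call $F$ *weakly boundary interconnected* if the unstable set of a source in $M_1$ meets the stable set of a sink in $M_0$, and the same holds with $M_0$ and $M_1$ exchanged. We use only two immediate consequences.

* **(H1)** $M_0$ contains a sink and a source.
* **(H2)** Some orbit tends to $M_1$ in the past and to $M_0$ in the future, and some orbit does the opposite.

**Theorem.** *If $F$ is analytic and satisfies (H1) and (H2), then $F$ is topologically mixing: for any nonempty open sets $U,V\subset M$, we have $F^n(U)\cap V\ne\varnothing$ for all large $n$.*

This contains Theorem A of [LX]: *if $F$ is analytic and weakly boundary interconnected, then $F$ and all its positive iterates are topologically transitive.*

### Previous results

These maps originate in Kan's examples of intermingled basins [Ka]. Gan and Shi [GS] proved robust mixing for Kan's noninvertible map of the annulus. For diffeomorphisms, Xia [X] proved transitivity for a class of Kan-type maps. Li, Shi and Xia [LSX] proved $C^2$-robust transitivity when the four periodic points above are hyperbolic. Li and Xia [LX] removed hyperbolicity for analytic skew products. They report a gap in an earlier claimed proof of mixing, and state that mixing is unknown even under the hypotheses of [LSX].

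### What is new

The proof in [LX] produces two intervals with a shrinking overlap and shows that several errors shrink faster than the overlap. It uses:

* differentiability of holonomies and an exponential "central twist" estimate;
* the density theorem for periodic Birkhoff sums [GSX];
* a quantitative intersection theorem for pairs of interval maps;
* a shadowing construction of weakly expanding periodic orbits;
* a case analysis on the orders of two return maps.

We need none of these, because of two changes.

First, we use a single height function near all of $M_0$. Measured by this height, the target interval does not shrink to zero. The errors therefore only have to tend to zero, and dominated convergence is enough.

Second, we fix one sink and one source and vary the heteroclinic orbit between them. A soft argument shows that this adjusts the height by a dense set of amounts. The total number of iterates stays free, which gives mixing.

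Some ingredients have precedents. The order-by-order use of Livšic's theorem in Lemma 1 comes from [LX, Claim 3.4], and the height is a fibred version of the classical logarithmic and Fatou coordinates. Lemma 2 is a version of [LX, Lemma 3.2]. Lemma 3 adapts the minimal-set argument for Anosov flows in [P]. The special role of nilmanifolds for abelian extensions is known from [NP]. All three lemmas are proved in full below.

## 2. Standard facts

**The base.** By Manning's theorem [M], $f$ is topologically conjugate to a hyperbolic nilmanifold automorphism. Hence $f$ is transitive, its stable and unstable leaves $W^s(x),W^u(x)$ are dense, and $f^*$ fixes no nonzero class in $H^1(N;\mathbb Z)$.

Write $W^s_R(x),W^u_R(x)$ for the closed balls of radius $R$ in the leaves. The leaves are transverse and vary continuously, so their intersection points persist under small changes of the base points. By density and compactness, there is $R_0$ such that $W^u_{R_0}(x)\cap W^s_{R_0}(y)\neq\varnothing$ for all $x,y\in N$.

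**Livšic's theorem** ([L]; [KH, Theorem 19.2.1]). If a Hölder function on $N$ has zero sum along every periodic orbit of $f$, then it equals $u\circ f-u$ for a Hölder function $u$.

**Strong leaves** [HPS]. Through each $z=(x,t)$ passes a strong stable leaf, which is a continuous graph over $W^s(x)$. Let $\mathcal W^s_R(z)$ be its part over $W^s_R(x)$. There is $\lambda<1$ such that the following hold for each $R$.

* **(S1)** If $z'\in\mathcal W^s_R(z)$, then $d(F^jz',F^jz)\le C_R\lambda^j$ for $j\ge0$.
* **(S2)** The holonomies along these leaves, from the fibre over $x$ to the fibre over $x'\in W_R^s(x)$, form an equicontinuous family of increasing homeomorphisms of $[0,1]$. In particular, $\mathcal W^s_R(z)$ tends uniformly to $M_i$ as $z\to M_i$, and it has positive distance from $M_i$ if $z\notin M_i$.

The strong unstable sets $\mathcal W^u_R(z)$ have the same properties for $F^{-1}$.

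To recall why, write $F^n(x,t)=(f^nx,\phi^n_x(t))$. The stable holonomy is $\lim_n(\phi^n_{x'})^{-1}\circ\phi^n_x$. By (1), consecutive terms differ by at most $C_R\theta^n d^s(x,x')$, where $\theta<1$ and $d^s$ is the leaf distance. Uniform convergence gives (S2). The limit is equivariant and lies within $O(d^s(x,x'))$ of the identity, which gives (S1).

## 3. Three lemmas

The first lemma is the only place where analyticity is used.

**Lemma 1 (a height function).** *There are a continuous function $\Theta:N\times(0,1]\to\mathbb R$ and a number $\kappa>0$ such that:*

* *(a) $\Theta\to-\infty$ uniformly as $t\to0$, and $\partial_t\Theta\ge|\Theta|^{1+\kappa}$ near $M_0$;*
* *(b) $D=\Theta\circ F-\Theta$ extends to a Hölder function on $M$, with $\partial_tD$ bounded;*
* *(c) $\varphi=D(\cdot,0)$ has nonzero sum along some periodic orbit of $f$.*

*Proof.* Call a function $g$ on $M$ *regular* if $\partial_t^jg$ exists and is Hölder on $M$ for every $j\geq 0$. Regularity is preserved by sums, products, composition with smooth functions, and $g\mapsto g\circ F$. If a regular $g$ vanishes on $M_0$, then $g/t=\int_0^1(\partial_tg)(x,st)\,ds$ is regular.

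For $m=0,1,2,\dots$ we look for regular functions $g,E$ such that $\tau=te^{g}$ satisfies
$$\tau\circ F=\tau\exp(\tau^mE).\tag{2}$$
For $m=0$, take $\tau=t$ and $E=\log(\phi_x(t)/t)$.

Suppose that (2) holds and that all periodic sums of $E(\cdot,0)$ vanish. By Livšic's theorem, $E(\cdot,0)=u\circ f-u$ with $u$ Hölder. Then $\tilde\tau=\tau\exp(-u\tau^m)$ satisfies
$$\tilde\tau\circ F=\tilde\tau\exp\Big(\tau^m\big[E+u-(u\circ f)\,e^{m\tau^mE}\big]\Big).$$
The bracket is regular and vanishes on $M_0$, so it is $t$ times a regular function. Thus $\tilde\tau$ satisfies (2) with $m+1$ in place of $m$.

This process must stop. Indeed, (2) gives $\tau\circ F-\tau=O(t^{m+1})$. Since $\partial_t\tau>0$ on $M_0$, it follows that $\Phi_p(t)-t=O(t^{m+1})$ for every periodic point $p$. At a sink, $\Phi_p$ is analytic and is not the identity, so this fails for large $m$.

We therefore reach an $m$ for which $E(\cdot,0)$ has a nonzero periodic sum. Put
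$$\Theta=\log\tau\quad\text{if }m=0,\qquad \Theta=-\frac{1}{m\tau^{m}}\quad\text{if }m\ge1.$$
Near $M_0$ the derivative $\partial_t\Theta$ is comparable to $t^{-m-1}$, so (a) holds with $\kappa=1/(m+1)$. By (2),
$$D=E\cdot\psi(m\tau^mE),\qquad\text{where }\psi(y)=\frac{1-e^{-y}}{y},\quad\psi(0)=1.$$
So $D$ is regular and equals $E$ on $M_0$. This gives (b) and (c). ∎

**Lemma 2 (dense stable sets).** *If $(p,0)$ is a fixed sink, then $S=\{z:F^kz\to(p,0)\}$ is dense in $M$. Likewise, the unstable set of a fixed source in $M_0$ is dense.*

*Proof.* Let $B$ be the set of points whose forward orbits tend to $M_0$, and let $X$ be either $B$ or $S$. The set $X$ is invariant and is a union of strong stable leaves. It contains every point that lies below one of its points in the same fibre.

Suppose that $z'\in X$ and that
$$\max\{t:(x,t)\in\mathcal W^u_{R_0}(F^kz)\}\le\min\{t:(x,t)\in\mathcal W^s_{R_0}(z')\}.\tag{3}$$
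These two pieces of leaves meet a common fibre, so $\mathcal W^u_{R_0}(F^kz)$ meets $X$. Applying $F^{-k}$ and (S1) gives $d(z,X)\le C_{R_0}\lambda^k$.

First take $X=B$, any $z\notin M_1$, and any $k$. By (H2), $B$ contains points $z'$ arbitrarily close to $M_1$, so (S2) lets us arrange (3). Hence $B$ is dense.

Next take $X=S$, any $z\in B$, and $z'=(p,\delta)\in S$ with $\delta>0$ small. By (S2), (3) holds for all large $k$. Hence $B\subset\overline S$, and $S$ is dense.

For sources, apply this to $F^{-1}$. ∎

For a Hölder function $\varphi:N\to\mathbb R$, define
$$\alpha(x,x')=\sum_{j\ge1}\big[\varphi(f^{-j}x')-\varphi(f^{-j}x)\big]\qquad(x'\in W^u(x)),$$
$$\beta(x,x')=\sum_{j\ge0}\big[\varphi(f^{j}x')-\varphi(f^{j}x)\big]\qquad(x'\in W^s(x)).$$
On pairs at leaf distance at most $R$, these series converge uniformly, so their sums are continuous.

**Lemma 3 (dense heteroclinic sums).** *Let $p,q$ be fixed points of $f$ with $\varphi(p)\ne\varphi(q)$. Then the numbers*
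$$\Delta(r)=\alpha(p,r)+\beta(q,r),\qquad r\in W^u(p)\cap W^s(q),$$
*are dense in $\mathbb R$.*

*Proof.* Put $\omega=\varphi(q)-\varphi(p)$. Since $\Delta(fr)=\Delta(r)+\omega$, it suffices to prove density in the circle $\mathbb T=\mathbb R/\omega\mathbb Z$.

Partition $N\times\mathbb T$ into the *leaves*
$$L(x,s)=\{(x',s+\alpha(x,x')):x'\in W^u(x)\}.$$
They are permuted by the rotations of $\mathbb T$ and by the homeomorphism $T(x,s)=(fx,s+\varphi(x))$. By continuity of $W^u$ and $\alpha$, the closure of a leaf is a union of leaves. We claim that every leaf is dense.

By Zorn's lemma, there is a minimal nonempty closed union of leaves $K$. It projects onto $N$, because unstable leaves are dense. Its rotations $K+g$ are also minimal. They cover $N\times\mathbb T$, and any two are equal or disjoint. Two things follow:

* each fibre of $K$ is a single coset of the closed subgroup $G=\{g:K+g=K\}$;
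* the minimal set $T(K)$ equals $K+b$ for some constant $b$.

Suppose that $G\ne\mathbb T$. Then $\mathbb T/G=\mathbb R/c\mathbb Z$ for some $c>0$. The set $K/G$ is the graph of a map $u:N\to\mathbb R/c\mathbb Z$, which is continuous because its graph is compact. The equality $T(K)=K+b$ reads
$$u\circ f-u=\varphi-b\pmod c.$$
The right side has a continuous real lift, so $f^*$ fixes the class of $u$ in $H^1(N;\mathbb Z)$. That class is therefore zero, and $u$ has a continuous lift $\tilde u:N\to\mathbb R$. Now $\varphi-\tilde u\circ f+\tilde u$ takes values in $b+c\mathbb Z$, so it is constant on the connected space $N$. Evaluating it at $p$ and $q$ gives $\varphi(p)=\varphi(q)$, a contradiction. Hence $G=\mathbb T$ and $K=N\times\mathbb T$, which proves the claim.

Given $s\in\mathbb T$, density of $L(p,0)$ provides points $x_i\in W^u(p)$ with $x_i\to q$ and $\alpha(p,x_i)\to s$ in $\mathbb T$. By local product structure, there are $r_i\in W^u_{\varepsilon_i}(x_i)\cap W^s_{\varepsilon_i}(q)$ with $\varepsilon_i\to0$. Then
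$$\Delta(r_i)=\alpha(p,x_i)+\alpha(x_i,r_i)+\beta(q,r_i)\longrightarrow s\quad\text{in }\mathbb T.\qquad∎$$

## 4. Proof of the theorem

**Step 0: choice of a sink and a source.** Take $\Theta$ from Lemma 1, and a periodic point $q$ along whose orbit $\varphi$ has nonzero sum.

It suffices to prove that $F^j$ is mixing for one integer $j\ne0$. Replacing $F$ by $F^j$ preserves (1), (H1) and (H2). It also preserves Lemma 1(a),(b) with the same $\Theta$, because $\Theta\circ F^j-\Theta$ is a finite sum of terms $\pm D\circ F^i$. Choose $|j|$ to be a common period of $q$ and of the two points in (H1). Changing the sign of $j$ changes the sign of the new $\varphi(q)$. We may therefore assume that $q$ is fixed, that $\varphi(q)>0$, and that there is a fixed sink $(p,0)$.

Since $\Theta$ increases with $t$ near $M_0$, the point $(q,0)$ is a source and
$$\varphi(p)\le0<\varphi(q).$$

Let $U,V$ be nonempty open sets, which we may take disjoint from $\partial M$. By Lemma 2, choose $z\in U$ with $F^kz\to(p,0)$ and $w^+\in V$ with $F^{-l}w^+\to(q,0)$. Let $J=[w^-,w^+]\subset V$ be a short vertical segment with top endpoint $w^+$. Then $F^{-l}J\to(q,0)$. The three sequences
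$$a_k=\Theta(F^kz),\qquad b_l=\Theta(F^{-l}w^-),\qquad c_l=\Theta(F^{-l}w^+)$$
tend to $-\infty$, with steps of size at most $\|D\|_\infty$.

**Step 1: the height $\eta_l=c_l-b_l$ of $F^{-l}J$ is bounded below.** We have $c_{l-1}-c_l=D(F^{-l}w^+)\to\varphi(q)$, so $c_l\sim-\varphi(q)\,l$. For large $l$, Lemma 1(a) gives
$$\eta_l\ge|c_l|^{1+\kappa}\,|F^{-l}J|>0,$$
where $|F^{-l}J|$ is the ordinary length. Hence
$$\eta_{l-1}-\eta_l=D(F^{-l}w^+)-D(F^{-l}w^-)\le\|\partial_tD\|_\infty|F^{-l}J|\le Cl^{-1-\kappa}\eta_l .$$
Thus $\eta_l\ge\eta_{l-1}/(1+Cl^{-1-\kappa})$. The product $\prod_l(1+Cl^{-1-\kappa})$ converges, so there is $\eta>0$ with $\eta_l\ge\eta$ for all large $l$.

**Step 2: matching heights up to a bounded error.** For large $n$, the sequence $a_k-b_{n-k}$, $0\le k\le n$, starts positive and ends negative. Its steps have size at most $2\|D\|_\infty$. So there are $k=k(n)$ and $l=l(n)$ with
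$$k+l=n,\qquad |a_k-b_l|\le2\|D\|_\infty.$$
Both $k$ and $l$ tend to infinity with $n$. Otherwise, along a subsequence, one of $a_k,b_l$ would stay bounded while the other tended to $-\infty$.

Suppose, for a contradiction, that $F^n(U)\cap V=\varnothing$ for infinitely many $n$. From now on $n$ runs through a sequence of such values along which $a_k-b_l$ converges, say to $\sigma$.

**Step 3: correcting the error.** By Lemma 3, fix $r\in W^u(p)\cap W^s(q)$ with
$$0<\sigma+\Delta(r)<\eta.\tag{4}$$
The base points $x_k$ of $F^kz$ tend to $p$, and the base points $y_l$ of $F^{-l}J$ tend to $q$. So for some fixed $R$ and all large $n$ there are points
$$r_n\in W^u_R(x_k)\cap W^s_R(y_l),\qquad r_n\to r.$$

Slide $F^kz$ along its strong unstable leaf to a point $z_n$ over $r_n$. Slide $F^{-l}J$ along strong stable leaves to a segment $J_n=[w_n^-,w_n^+]$ over $r_n$. By (S2), both $z_n$ and $J_n$ tend to $(r,0)$. By (S1), $F^{-k}z_n\to z$, and $F^lJ_n$ lies within $C_R\lambda^l$ of the compact set $J$. For large $n$, therefore,
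$$F^{-k}z_n\in U,\qquad F^lJ_n\subset V.\tag{5}$$

It remains to show that $z_n\in J_n$. Telescoping gives
$$\Theta(z_n)-a_k=\big[\Theta(F^{-k}z_n)-\Theta(z)\big]+\sum_{j=1}^{k}\big[D(F^{-j}z_n)-D(F^{k-j}z)\big].$$
The first bracket tends to $0$. For fixed $j$, the $j$-th summand tends to $\varphi(f^{-j}r)-\varphi(p)$. By (S1) and the Hölder continuity of $D$, the summands are exponentially small in $j$, uniformly in $n$. Dominated convergence gives
$$\Theta(z_n)=a_k+\alpha(p,r)+o(1).$$
In the same way,
$$\Theta(w_n^\pm)-\Theta(F^{-l}w^\pm)=\big[\Theta(F^lw_n^\pm)-\Theta(w^\pm)\big]-\sum_{j=0}^{l-1}\big[D(F^jw_n^\pm)-D(F^{j-l}w^\pm)\big]\longrightarrow-\beta(q,r).$$
Consequently,
$$\Theta(z_n)-\Theta(w_n^-)\to\sigma+\Delta(r),\qquad \Theta(w_n^+)-\Theta(w_n^-)=\eta_l+o(1).$$

By (4) and Step 1, $\Theta(w_n^-)<\Theta(z_n)<\Theta(w_n^+)$ for large $n$. These three points lie in one fibre, close to $M_0$, where $\Theta$ increases with $t$. So $z_n\in J_n$. By (5), $F^n=F^{k+l}$ maps the point $F^{-k}z_n\in U$ into $V$. This contradiction proves the theorem. ∎

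## 5. Remarks

**Regularity.** Lemmas 2 and 3 and Section 4 use only that $F$ is $C^1$ and admits a function $\Theta$ as in Lemma 1. So the theorem remains true if analyticity is replaced by either of the following conditions.

1. $F$ is $C^1$, all $t$-derivatives of $\phi_x(t)$ are Hölder on $M$, and some $\Phi_p$ is not infinitely tangent to the identity at $0$. The proof of Lemma 1 is the same, and this $\Phi_p$ stops the induction.
2. $F$ is $C^2$ and $\Phi_p'(0)\neq1$ for some periodic point $p$. Here $\Theta=\log t$ works, since $D=\log(\phi_x(t)/t)$ is $C^1$.

The second condition shows that every $C^2$ skew product satisfying (1) and the boundary interconnection of [LSX] is mixing.

**Kan-type maps.** Suppose that $\Phi_p(t)<t<\Phi_q(t)$ on $(0,1)$ for two periodic points $p,q$. The fibres over $p$ and $q$ then give (H1) and (H2). Such a map is therefore mixing if it is analytic or satisfies one of the two conditions above.
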